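\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\xA}{\mathbf{A}}
\newcommand{\xB}{\mathbf{B}}
\newcommand{\xM}{\mathbf{M}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
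\newcommand{\seq}[1]{\langle#1\rangle}

\begin{document}

\title{Recovering rings from lattices of two-sided ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a lattice of two-sided ideals can prescribe the
coefficients of every ring that represents it. With each
von~Neumann regular algebra $A$ we associate a regular algebra
$A^\sharp$ such that any ring with the same ideal lattice as
$A^\sharp$ contains, in a corner of a quotient, an ideal-preserving
Jordan copy of $A$. The same holds for the monoid $V(R)$. A finite
version of the construction gives the following:
\emph{For every affine scheme $Z$ of finite type over $\ZZ$, there is
a dimension group of cardinality $\aleph_2$ which is the ordered
$K_0$ of a locally matricial algebra over a field $K$ if{f} $Z$ has a
$K$-point}. The cardinality is optimal. We deduce that
representability by regular rings depends on the characteristic and
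is undecidable, and we separate the ranges of the ideal lattice
functor on several classical classes of rings.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Consider a functor that forgets most of the structure of a ring $R$,
such as the semilattice $\Idc R$ of finitely generated two-sided
ideals, or the monoid $V(R)$ of finitely generated projective
modules. We ask what its range is on a given class of rings, and
when its range on a class $\cK$ is contained in its range on a class
$\cL$. Containment obviously holds if every member of $\cK$ can be
extended, without changing the invariant, to a member of $\cL$. The
purpose of this paper is to prove that, for the usual classes and up
to left-right symmetry, \emph{this is the only possible reason}.

More precisely, let $A$ be an algebra over a field $K$, all of whose
ideals are generated by idempotents. We construct a directed union
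$A^\sharp$ of finite products of copies of $K$ and $\Mat_3(A)$ with
the following property. From a mere isomorphism of semilattices
$\Idc R\cong\Idc A^\sharp$, where $R$ is any ring, one obtains an
ideal-preserving map from $A$ to a corner of a quotient of $R$, which
is the orthogonal sum of a homomorphism and an anti-homomorphism.
This is our main result, Theorem~\ref{T:Main}. It can be viewed as a
counterpart, for \emph{distributive} lattices of two-sided ideals, of
the recovery of coordinates from von~Neumann's modular lattices of
one-sided ideals.

The motivation comes from the representation problems discussed in
F. Wehrung~\cite{Lift}: R.\,P. Dilworth's Congruence Lattice Problem,
its ring-theoretical version, and K.\,R. Goodearl's problem of
describing the monoids $V(R)$ of regular rings~\cite{Good94}. In
small cardinalities these invariants appear to carry no arithmetic.
Every dimension group with order-unit and at most $\aleph_1$ elements
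is the $K_0$ of a locally matricial algebra over \emph{any} field
(K.\,R. Goodearl and D.\,E. Handelman~\cite{GoHa}), and every
distributive $\seq{\vee,0,1}$-semilattice with at most $\aleph_1$
elements is $\Idc R$ for some regular ring $R$ (F.
Wehrung~\cite{Wehr00}). There are counterexamples of cardinality
$\aleph_2$, see \cite{Wehr98,Wehr99}. At the level of ideal lattices,
they violate uniform refinement properties which are shared by all
congruence-permutable algebras~\cite{RTW}, and so do not tell one
class of rings from another. The Congruence Lattice Problem itself
was solved negatively in~\cite{CLP}, and some ranges of $V$ were
separated in~\cite{Defects}.

We show that at $\aleph_2$, the solvability of \emph{any} finite
system of noncommutative polynomial equations occurs as a
representation problem (Theorem~\ref{T:Univ}). Hence representability
depends on the field, and it is undecidable for objects built in a
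uniform way from finite data (Corollary~\ref{C:Undec}). The class of
dimension groups realized by locally matricial $K$-algebras
determines $K$ up to mutual embeddability (Corollary~\ref{C:Fields}).
Furthermore, ideal lattices of locally matricial algebras need not
satisfy Schmidt's Condition, those of unit-regular rings need not
come from locally matricial algebras, and those of rings with
idempotent-generated ideals need not come from regular rings
(Section~\ref{S:Ranges}). In Section~\ref{S:Latt} we extend the
obstruction to complemented modular lattices. We do not solve
Goodearl's problem for \emph{countable} monoids, for which see
\cite{ABP,ABCPV}; uncountability is essential in our arguments.

The proof combines two ideas, each with a history. The first is to
merge a diagram into a single object and to read the diagram back by
means of a free set. Free sets entered this subject in~\cite{Wehr98},
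and our objects are \emph{condensates} in the sense of P. Gillibert
and F. Wehrung~\cite{Larder}, although we need nothing from their
general theory. The closest earlier result is P. Gillibert's
theorem~\cite{Gill} that, under a mild hypothesis, the congruence
lattices of a variety of lattices determine it up to duality. The
second idea is that orthogonality of idempotents determines the
Jordan structure. For operator algebras this goes back to H.\,A.
Dye~\cite{Dye}, and the splitting of Jordan homomorphisms of matrix
rings is due to N. Jacobson and C.\,E. Rickart~\cite{JaRi}. We need a
finitary version for arbitrary rings, Lemma~\ref{L:Dye}; for a
commutative target it reduces essentially to the Kochen--Specker
theorem for integer matrices of M. Ben-Zvi, A. Ma, and M.
Reyes~\cite{BMR}. The coding of equations by configurations follows
the tradition of von~Staudt and N.\,E. Mn\"ev~\cite{Mnev}.

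\section{Basic concepts}\label{S:Basic}

Rings are associative with unit, and homomorphisms preserve the unit
unless we say otherwise. A \emph{corner} of a ring $R$ is a ring
$eRe$, where $e$ is an idempotent. A ring has the \emph{ideal
property} if each of its two-sided ideals is generated by
idempotents. Every regular ring has this property. An algebra over a
field $K$ is \emph{locally matricial} if it is a directed union of
finite products of algebras $\Mat_n(K)$. Regular algebras and locally
matricial algebras are both closed under quotients, corners, and
matrix rings. For regular rings we refer to~\cite{Gvnrr}.

Monoids are commutative and written additively. A monoid is
\emph{conical} if $m+n=0$ implies $m=n=0$. We write $\nabla M$ for the
largest semilattice quotient of a monoid $M$, and $\nabla m$ for the
image of $m$ in it. Thus $\nabla\ZZ^+$ is the two-element semilattice
$\two$. As in~\cite{Lift}, a surjective homomorphism $f$ of conical
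monoids is \emph{ideal-induced} if $f(m)=f(n)$ implies that
$m+m'=n+n'$ for some $m',n'\in f^{-1}\set{0}$. Such a map is
determined, up to an isomorphism of its range, by $f^{-1}\set{0}$.

We use the following standard facts without further reference.
\begin{itemize}
\item[---] The functors $\Idc$, $V$, and $\nabla$ preserve finite
products and directed colimits. So does the compact congruence
functor $\Conc$ on lattices.

\item[---] If $R$ has the ideal property, then taking trace ideals
gives an isomorphism $\nabla V(R)\cong\Idc R$, under which the class
$[e]$ of an idempotent corresponds to $ReR$.

\item[---] For an ideal $J$ of $R$, the map $\Idc R\to\Idc(R/J)$ is
ideal-induced. If $R$ is regular, then so is $V(R)\to V(R/J)$, see
\cite[Proposition~1.4]{AGOP}.

\item[---] If an idempotent $e$ generates $\Mat_n(R)$ as an ideal,
then $R$ and $e\Mat_n(R)e$ have canonically the same $\Idc$ and the
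same $V$.
\end{itemize}

A ring and its opposite have the same ideals, so anti-homomorphisms
have to be allowed in any recovery theorem.

\begin{definition}\label{D:Jordan}
A \emph{Jordan map} from a ring $A$ to a ring $Q$ is a map
$\chi=\varphi+\psi$ with $\chi(1)=1$, where $\varphi$ is a
homomorphism and $\psi$ is an anti-homomorphism, not necessarily
unital, and $\varphi(a)\psi(b)=\psi(b)\varphi(a)=0$ for all
$a,b\in A$. We say that $\chi$ is \emph{ideal-preserving} if some
isomorphism $\Idc A\to\Idc Q$ sends $AaA$ to $Q\chi(a)Q$ for all
$a\in A$. For regular $A$ and $Q$, we say that $\chi$ is
\emph{$V$-preserving} if some isomorphism $V(A)\to V(Q)$ sends $[e]$
to $[\chi(e)]$ for every idempotent $e\in A$.
\end{definition}

Since $\varphi(a)=\varphi(1)\chi(a)$ and $\psi(a)=\psi(1)\chi(a)$,
the preimage of an ideal under a Jordan map is an ideal.

\begin{definition}\label{D:Hyper}
A \emph{hypergraph} is a pair $H=\seq{W,\cB}$, where $W$ is a nonempty
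set of \emph{vertices} and $\cB$ is a set of finite subsets of $W$,
the \emph{blocks}, each with at least two elements, whose union is
$W$. A \emph{representation} of $H$ in a ring $Q$ is a map
$h\colon W\to Q$ such that for every block $\beta$, the elements
$h(w)$, for $w\in\beta$, are pairwise orthogonal idempotents with
sum~$1$.
\end{definition}

For a nonzero ring $A$, we denote by $H(A)$ the hypergraph whose
vertices are the idempotents of $\Mat_3(A)$ other than $0$ and $1$,
and whose blocks are all finite sets of pairwise orthogonal vertices
with sum~$1$.

\section{{}From representations to Jordan maps}\label{S:Dye}

Throughout this section, $A$ is a nonzero ring and $\Sigma$ is a
subset of $A$ such that $0,1\in\Sigma$ and $\Sigma=-\Sigma$. We denote
the matrix units of $\Mat_3(A)$ by $e_{ij}$, and $\seq{i,j,k}$ always
stands for a permutation of $\seq{1,2,3}$. For $a,b,c,d\in\Sigma$ such
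that $b=d+ac$, the matrices
\begin{equation}\label{Eq:Frame}
\begin{aligned}
p&=e_{ii}+ae_{ij}+be_{ik},\\
q&=e_{jj}-ae_{ij}+ce_{jk}-ace_{ik},\\
r&=e_{kk}-de_{ik}-ce_{jk}
\end{aligned}
\end{equation}
are orthogonal idempotents with sum $1$. So are the matrices
\begin{equation}\label{Eq:Extra}
q'=\begin{pmatrix}1&0&-1\\1&0&-1\\0&0&0\end{pmatrix},\quad
q''=\begin{pmatrix}1&-1&0\\0&0&0\\1&-1&0\end{pmatrix},\quad
\begin{pmatrix}-1&1&1\\-1&1&1\\-1&1&1\end{pmatrix}.
\end{equation}
Let $H(A,\Sigma)$ be the subhypergraph of $H(A)$ whose blocks are all
the triples \eqref{Eq:Frame} and the triple \eqref{Eq:Extra}. Each of
its vertices is the product of a column by a row whose product in the
opposite order is $1$; so each vertex is equivalent to $e_{11}$.

\begin{lemma}\label{L:Dye}
Let $h$ be a representation of $H(A,\Sigma)$ in a ring $Q$, and put
$E=h(e_{11})$. There are maps $\varphi,\psi\colon\Sigma\to EQE$ such
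that, for all $a,c\in\Sigma$:
\begin{enumerate}
\item[(i)] $\varphi(1)+\psi(1)=E$ and
$\varphi(a)\psi(c)=\psi(c)\varphi(a)=0$.
\item[(ii)] If $a+c\in\Sigma$, then
$\varphi(a+c)=\varphi(a)+\varphi(c)$ and $\psi(a+c)=\psi(a)+\psi(c)$.
\item[(iii)] If $ac\in\Sigma$, then $\varphi(ac)=\varphi(a)\varphi(c)$
and $\psi(ac)=\psi(c)\psi(a)$.
\item[(iv)] If $h(e_{11}+ae_{12})=E$, then $\varphi(a)=\psi(a)=0$.
\end{enumerate}
Moreover, if $Q$ is commutative, then $E=0$.
\end{lemma}

\begin{proof}
Put $E_i=h(e_{ii})$ and $N_{ij}(a)=h(e_{ii}+ae_{ij})-E_i$. The $E_i$
are orthogonal idempotents with sum $1$, and $N_{ij}(0)=0$. The block
\eqref{Eq:Frame} with $b=c=d=0$ gives
\[
h(e_{jj}-ae_{ij})=E_j-N_{ij}(a),\qquad
E_kN_{ij}(a)=N_{ij}(a)E_k=0.
\]
The blocks with $c=0$ and those with $a=0$ now give, respectively,
\begin{align}
h(e_{ii}+ae_{ij}+be_{ik})&=E_i+N_{ij}(a)+N_{ik}(b),&
N_{ij}(a)N_{ik}(b)&=0,\label{Eq:Row}\\
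h(e_{kk}-de_{ik}-ce_{jk})&=E_k-N_{ik}(d)-N_{jk}(c),&
N_{ik}(d)N_{jk}(c)&=0,\label{Eq:Col}
\end{align}
for all $a,b,c,d\in\Sigma$. The equations on the right express that
$h(q)h(r)=0$ in the first case, and that $h(p)h(q)=0$ in the second.

For a general block \eqref{Eq:Frame}, expand $h(p)h(r)=0$ and
$h(r)h(p)=0$ by means of \eqref{Eq:Row} and \eqref{Eq:Col}. We obtain,
whenever $b=d+ac$,
\begin{align}
N_{ik}(b)E_k-E_iN_{ik}(d)-N_{ik}(b)N_{ik}(d)&=N_{ij}(a)N_{jk}(c),
\label{Eq:pr}\\
E_kN_{ik}(b)-N_{ik}(d)E_i-N_{ik}(d)N_{ik}(b)&=N_{jk}(c)N_{ij}(a).
\label{Eq:rp}
\end{align}
Taking $d=0$, $c=1$, $a=b$ in \eqref{Eq:pr} and multiplying on the
left by $E_k$ yields $E_kN_{ik}(b)E_k=0$. Taking $b=0$, $c=1$, $a=-d$
and multiplying on the right by $E_i$ yields $E_iN_{ik}(d)E_i=0$.
Therefore we can write
\[
N_{ij}(a)=X_{ij}(a)+Y_{ij}(a),\quad\text{with }
X_{ij}(a)\in E_iQE_j\text{ and }Y_{ij}(a)\in E_jQE_i.
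\]
The component of \eqref{Eq:pr} in $E_iQE_k$ and that of \eqref{Eq:rp}
in $E_kQE_i$ read
\begin{equation}\label{Eq:XY}
\begin{aligned}
X_{ik}(d+ac)&=X_{ik}(d)+X_{ij}(a)X_{jk}(c),\\
Y_{ik}(d+ac)&=Y_{ik}(d)+Y_{jk}(c)Y_{ij}(a).
\end{aligned}
\end{equation}
In particular, $X_{ik}(a)=X_{ij}(a)X_{jk}(1)$, so the case $c=1$ shows
that $X_{ik}$ is additive on $\Sigma$. The same holds for $Y_{ik}$.
The right hand equations of \eqref{Eq:Row} and \eqref{Eq:Col} become
\begin{equation}\label{Eq:Orth}
Y_{ij}(a)X_{ik}(b)=0,\qquad X_{ik}(d)Y_{jk}(c)=0.
\end{equation}

We omit the argument when it is $1$. By \eqref{Eq:XY},
$X_{12}(a)X_{21}=X_{12}(a)X_{23}X_{31}=X_{13}(a)X_{31}$, and dually for
$Y$. Hence we may define
\[
\varphi(a)=X_{12}(a)X_{21}=X_{13}(a)X_{31},\qquad
\psi(a)=Y_{21}Y_{12}(a)=Y_{31}Y_{13}(a).
\]
Then (ii) and (iv) are clear, and the second part of (i) follows from
\eqref{Eq:Orth}. For (iii), we compute
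\begin{align*}
\varphi(a)\varphi(c)&=X_{12}(a)X_{21}X_{13}(c)X_{31}
=X_{12}(a)X_{23}(c)X_{31}=X_{13}(ac)X_{31},\\
\psi(c)\psi(a)&=Y_{31}Y_{13}(c)Y_{21}Y_{12}(a)
=Y_{31}Y_{23}(c)Y_{12}(a)=Y_{31}Y_{13}(ac).
\end{align*}

It remains to use the block \eqref{Eq:Extra}. In the block
\eqref{Eq:Frame} with $a=c=-1$, $b=1$, and $d=0$, we have
$h(q)=1-h(p)-h(r)=E_j+N_{ij}-N_{ik}-N_{jk}$. This $q$ is $q'$ for
$\seq{i,j,k}=\seq{2,1,3}$ and $q''$ for $\seq{i,j,k}=\seq{3,1,2}$.
Thus
\begin{align*}
0=E_1h(q')h(q'')E_1&=(E_1+Y_{21}-X_{13})(E_1+X_{31}-Y_{12})\\
&=E_1-Y_{21}Y_{12}-X_{13}X_{31},
\end{align*}
which completes the proof of (i). If $Q$ is commutative, then all
$X_{ij}$ and $Y_{ij}$ vanish, and so $E=0$.
\end{proof}

\begin{lemma}\label{L:Idemp}
Let $h$ be a representation of $H(A)$ in a ring $Q$, and put
$E=h(e_{11})$. There is a Jordan map $\chi\colon A\to EQE$ such that
$\chi(e)=h(ee_{11})$ for every nonzero idempotent $e\in A$.
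\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:Dye} with $\Sigma=A$, keep the notation of its
proof, and put $\chi=\varphi+\psi$. We may assume that $f=1-e$ is
nonzero. Put $\eps=h(ee_{11})$. The block
$\set{ee_{11},fe_{11},e_{22},e_{33}}$ shows that $\eps\in EQE$ and
$h(fe_{11})=E-\eps$. The vertex $ee_{11}$ is orthogonal to each of
$e_{22}-fe_{12}$ and $e_{22}+fe_{21}$, so it shares a block with each
of them. This gives $\eps X_{12}(f)=0$ and $\eps Y_{21}(f)=0$. Now
$\varphi(f)=X_{12}(f)X_{21}$, while, by \eqref{Eq:XY},
\[
\psi(f)=Y_{31}Y_{13}(f)=Y_{31}Y_{23}(f)Y_{12}=Y_{21}(f)Y_{12}.
\]
Hence $\eps\chi(f)=0$. By symmetry, $(E-\eps)\chi(e)=0$. Therefore,
$\eps=\eps\bigl(\chi(e)+\chi(f)\bigr)=\eps\chi(e)=\chi(e)$.
\end{proof}

\section{{}From a weighted hypergraph to the monoid $M^\sharp$}
\label{S:Cond}

We now fix a hypergraph $H=\seq{W,\cB}$ and an infinite set $\Omega$.
Let $I$ be the disjoint union of $W$ and $\cB$; it has at least three
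elements. A subset of $I$ is \emph{small} if it is empty, a
singleton, or of the form $\set{w,\beta}$ with $w\in\beta\in\cB$.
Otherwise it is \emph{large}. For small $\sigma$ we define a finite set
$D_\sigma$ by
\[
D_\varnothing=\set{*},\qquad D_{\set{w}}=\set{0,1},\qquad
D_{\set{\beta}}=D_{\set{w,\beta}}=\beta.
\]
For small $\sigma\subseteq\tau$ there is a surjection
$D_\tau\to D_\sigma$. It is either constant or the identity, except
for $D_{\set{w,\beta}}\to D_{\set{w}}$, which sends $w$ to $1$ and all
other vertices of $\beta$ to $0$. For any algebraic structure $T$,
composition with these surjections gives homomorphisms
$T^{D_\sigma}\to T^{D_\tau}$.

A \emph{point} is a partial function $x$ from $I$ to $\Omega$, viewed
as a subset of $I\times\Omega$. A \emph{diagram} is a functor $\xA$
from the poset of all subsets of $I$ to a variety of algebras, such as
monoids, rings, groups, or lattices.

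\begin{definition}\label{D:Cond}
Let $a$ be a family of elements $a_x\in\xA(\dom x)$, indexed by all
points. A finite set $F\subseteq I\times\Omega$ \emph{supports} $a$ if,
for every point $x$, the element $a_x$ is the image of $a_{x\cap F}$
under the transition map of $\xA$. The \emph{condensate} $\xA^\sharp$
is the algebra of all families that have a finite support.
\end{definition}

A finite set containing a support is a support. The families
supported by $F$ form a subalgebra, isomorphic by restriction to the
finite product $\prod_{x\subseteq F}\xA(\dom x)$. Thus $\xA^\sharp$ is
a directed union of finite products of vertices of $\xA$, the
inclusions being built from projections and transition maps.
Consequently,
\begin{equation}\label{Eq:Commute}
\Phi(\xA^\sharp)\cong(\Phi\xA)^\sharp
\end{equation}
for every functor $\Phi$ that preserves these finite products and
directed colimits.

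\begin{definition}\label{D:Weight}
Let $M$ be a conical monoid with an order-unit $u$. A \emph{weight} on
$H$ is a map $\mu\colon W\to M$ such that $\sum_{v\in\beta}\mu(v)=u$
for every block $\beta$, and such that for each vertex $w$, the element
$\mu'(w)=\sum_{v\in\beta\setminus\set{w}}\mu(v)$ is the same for all
blocks $\beta$ containing $w$.
\end{definition}

Fix a weight $\mu$. For small $\sigma$, define
$\mu_\sigma\colon D_\sigma\to M$ by $\mu_\varnothing(*)=u$,
$\mu_{\set{w}}(1)=\mu(w)$, $\mu_{\set{w}}(0)=\mu'(w)$, and
$\mu_\sigma=\mu|_\beta$ if $\beta\in\sigma$. Let $\xM$ be the diagram
with $\xM(\sigma)=(\ZZ^+)^{D_\sigma}$ for small $\sigma$ and
$\xM(\sigma)=M$ for large $\sigma$. Its transition maps are the ones
above between small sets, the identity between large sets, and
$m\mapsto\sum_{d\in D_\sigma}m(d)\mu_\sigma(d)$ from a small set
$\sigma$ to a large one. We put
\[
M^\sharp=\xM^\sharp,\qquad
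S^\sharp=(\nabla\xM)^\sharp\cong\nabla M^\sharp.
\]
For $s\in S^\sharp$ and a point $x$ with small domain, we regard $s_x$
as a subset of $D_{\dom x}$. The element $u^\sharp\in M^\sharp$ with
empty support and $u^\sharp_\varnothing=1$ is an order-unit, and
$\nabla u^\sharp$ is the largest element $1$ of $S^\sharp$.

\begin{lemma}\label{L:Eval}
For every $y\colon I\to\Omega$, evaluation at $y$ defines ideal-induced
homomorphisms $M^\sharp\to M$ and $S^\sharp\to\nabla M$.
\end{lemma}

\begin{proof}
Any two elements have a common support $F$ such that $y\cap F$ has
large domain. On the families supported by $F$, evaluation at $y$ is
the projection of a finite product onto its factor of index $y\cap F$.
\end{proof}

Let $h$ be a representation of $H$ in an algebra $B$ over a field $K$.
Define $h_\sigma\colon D_\sigma\to B$ as we defined $\mu_\sigma$, with
$1$, $h(w)$, $1-h(w)$ in place of $u$, $\mu(w)$, $\mu'(w)$. Let $\xB$
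be the diagram of $K$-algebras with $\xB(\sigma)=K^{D_\sigma}$ for
small $\sigma$ and $\xB(\sigma)=B$ for large $\sigma$, where
$K^{D_\sigma}\to B$ is $\lambda\mapsto\sum_d\lambda(d)h_\sigma(d)$. By
\eqref{Eq:Commute}, we obtain the following.

\begin{lemma}\label{L:Exist}
The algebra $\xB^\sharp$ is a directed union of finite products of
copies of $K$ and $B$. Furthermore:
\begin{enumerate}
\item[(i)] If some isomorphism $\Idc B\to\nabla M$ sends each $Bh(w)B$
to $\nabla\mu(w)$, then $\Idc\xB^\sharp\cong S^\sharp$.
\item[(ii)] If some isomorphism $V(B)\to M$ sends each $[h(w)]$ to
$\mu(w)$, then $V(\xB^\sharp)\cong M^\sharp$.
\end{enumerate}
\end{lemma}

\section{Recovering a representation of $H$}\label{S:Recover}

We keep the notation of Section~\ref{S:Cond}, and we prove a converse
of Lemma~\ref{L:Exist} for large enough $\Omega$.

\begin{definition}\label{D:Adeq}
The set $\Omega$ is \emph{adequate} for $H$ if the following holds.
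Whenever a finite set $F(x)$ with
$x\subseteq F(x)\subseteq I\times\Omega$ is given for every nonempty
point $x$ with small domain, there exists $y\colon I\to\Omega$ such that
$y\cap F(x)=x$ for every such point $x$ contained in $y$.
\end{definition}

For a map $\Phi$ from two-element subsets of $\Omega$ to subsets of
$\Omega$, a set $U\subseteq\Omega$ is \emph{free} if
$\zeta\notin\Phi\set{\xi,\eta}$ for all distinct
$\xi,\eta,\zeta\in U$. We use the theorem of A. Hajnal and A.
M\'at\'e~\cite{HaMa} (see also \cite{EHMR}): \emph{if
$|\Omega|=\aleph_2$ and $\Phi$ has finite values, then there are free
sets of every finite cardinality}.

\begin{lemma}\label{L:Free}
Every hypergraph has an adequate set. If $H$ is finite, then
$\omega_2$ is adequate for $H$.
\end{lemma}

\begin{proof}
Given the sets $F(x)$, let $\Phi\set{\xi,\eta}$ consist of the second
coordinates of the elements of all $F(x)$ such that the range of $x$ is
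contained in $\set{\xi,\eta}$. Any one-to-one map $y$ from $I$ onto a
free set is as required; for one-element points we use here that
$|I|\geq3$. If $H$ is finite, then $\Phi$ has finite values, and the
Hajnal--M\'at\'e Theorem applies.

In general, the values of $\Phi$ have at most $\lambda=|I|+\aleph_0$
elements. By the Erd\H{o}s--Rado Theorem, there is a cardinal $\Omega$
such that $\Omega\to(\lambda^{++})^3_8$. Color each triple
$\xi<\eta<\zeta$ by the truth values of $\xi\in\Phi\set{\eta,\zeta}$,
$\eta\in\Phi\set{\xi,\zeta}$, and $\zeta\in\Phi\set{\xi,\eta}$. If one
of these statements held throughout a homogeneous set of type
$\lambda^{++}$, then some value of $\Phi$ would have at least
$\lambda^+$ elements. Hence such a homogeneous set is free.
\end{proof}

\begin{definition}\label{D:Norm}
A \emph{splitting norm} on a ring $R$ is a map $\nu\colon R\to S^\sharp$
satisfying the following conditions:
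\begin{enumerate}
\item[(i)] $\nu(0)=0$, $\nu(1)=1$, $\nu(a-b)\leq\nu(a)\vee\nu(b)$, and
$\nu(ab)\leq\nu(a),\nu(b)$.
\item[(ii)] If $s_1\vee\dots\vee s_n=1$ in $S^\sharp$, then there are
$r_1,\dots,r_n\in R$ with sum $1$ such that $\nu(r_l)\leq s_l$ for all
$l$.
\end{enumerate}
For $y\colon I\to\Omega$, we denote by $J_y$ the ideal
$\setm{r\in R}{\nu(r)_y=0}$.
\end{definition}

\begin{lemma}\label{L:Key}
Let $\Omega$ be adequate for $H$ and let $\nu$ be a splitting norm on
$R$. There are $y\colon I\to\Omega$ and elements $r_w\in R$, with
$\nu(r_w)_y=\nabla\mu(w)$, such that $w\mapsto r_w+J_y$ is a
representation of $H$ in $R/J_y$.
\end{lemma}

\begin{proof}
For a one-element point $x$ and $d\in D_{\dom x}$, let $s^{x,d}$ be the
element of $S^\sharp$ supported by $x$, with value $\set{*}$ at
$\varnothing$ and value $\set{d}$ at $x$. Then $\bigvee_ds^{x,d}=1$, so
we can choose elements $r_{x,d}\in R$ such that
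\[
\sum\nolimits_dr_{x,d}=1\quad\text{and}\quad\nu(r_{x,d})\leq s^{x,d}.
\]
It follows that
\begin{equation}\label{Eq:Atx}
\nu(r_{x,d})_x=\set{d},\qquad
\nu(r_{x,d}r_{x,d'})_x=\varnothing\quad\text{for }d\neq d'.
\end{equation}
Let $F(x)\supseteq x$ be a common support of the finitely many norms
that appear in \eqref{Eq:Atx}.

Next, let $z=x\cup x'$, where $\dom x=\set{w}$, $\dom x'=\set{\beta}$,
and $w\in\beta$. Put
\[
t_z=r_{x,1}-r_{x',w}=\sum_{v\in\beta\setminus\set{w}}r_{x',v}-r_{x,0}.
\]
The values at $z$ of $s^{x,1}$, $s^{x,0}$, and $s^{x',v}$ are
$\set{w}$, $\beta\setminus\set{w}$, and $\set{v}$. Hence the first
expression for $t_z$ gives $\nu(t_z)_z\subseteq\set{w}$, and the second
gives $\nu(t_z)_z\subseteq\beta\setminus\set{w}$. Therefore,
\begin{equation}\label{Eq:Atz}
\nu(t_z)_z=\varnothing.
\end{equation}
Let $F(z)\supseteq z$ be a support of $\nu(t_z)$.

Choose $y$ as in Definition~\ref{D:Adeq}. For $x\subseteq y$, the value
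at $y$ of a family supported by $F(x)$ is the image of its value at
$x$. Write $y|i$ for the restriction of $y$ to $\set{i}$, and put
$r_w=r_{y|w,1}$. By \eqref{Eq:Atx}, $\nu(r_w)_y=\nabla\mu(w)$, and for
each block $\beta$ the elements $r_{y|\beta,w}$, for $w\in\beta$, are
pairwise orthogonal modulo $J_y$. As their sum is $1$, they are
idempotent modulo $J_y$. By \eqref{Eq:Atz},
$r_w\equiv r_{y|\beta,w}\pmod{J_y}$ whenever $w\in\beta$.
\end{proof}

\begin{proposition}\label{P:Recover}
Let $\Omega$ be adequate for $H$ and let $R$ be a ring.
\begin{enumerate}
\item[(i)] If $\Idc R\cong S^\sharp$, then there are a quotient $Q$ of
$R$, a representation $h$ of $H$ in $Q$, and an isomorphism
$\Idc Q\to\nabla M$ that sends each $Qh(w)Q$ to $\nabla\mu(w)$.
\item[(ii)] If $R$ is regular and $V(R)\cong M^\sharp$, then there are
a quotient $Q$ of a corner of a matrix ring over $R$, a representation
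$h$ of $H$ in $Q$, and an isomorphism $V(Q)\to M$ that sends each
$[h(w)]$ to $\mu(w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Identify $\Idc R$ with $S^\sharp$. Then $\nu(r)=RrR$ is a splitting
norm. Apply Lemma~\ref{L:Key} and put $Q=R/J_y$. The map
$\Idc R\to\Idc Q$ and the evaluation at $y$ are both ideal-induced
(Lemma~\ref{L:Eval}), and they vanish on the same elements. This gives
the isomorphism.

(ii) The order-unit $u^\sharp$ corresponds to an idempotent that
generates some $\Mat_n(R)$ as an ideal. After passing to that corner,
we may assume that $V(R)=M^\sharp$ and $[R]=u^\sharp$. Then
$\Idc R=S^\sharp$ and $\nu(r)=\nabla[rR]$. Carry out the proof of
Lemma~\ref{L:Key}, enlarging $F(x)$, for each one-element point $x$, so
that it also supports the elements $m^{x,d}=[r_{x,d}R]$. Since
$m^{x,d}\leq u^\sharp$, it follows from \eqref{Eq:Atx} that the value of
$m^{x,d}$ at $x$ is the characteristic function of $\set{d}$. Hence
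$[r_wR]_y=\mu(w)$. As in (i), evaluation at $y$ induces an isomorphism
$V(R/J_y)\to M$.
\end{proof}

We have now all the ingredients of the main result.

\begin{theorem}\label{T:Main}
Let $A$ be a nonzero algebra with the ideal property over a field $K$.
There exists a $K$-algebra $A^\sharp$, which is a directed union of
finite products of copies of $K$ and $\Mat_3(A)$, such that the
following statements hold for every ring $R$:
\begin{enumerate}
\item[(i)] If $\Idc R\cong\Idc A^\sharp$, then there is an
ideal-preserving Jordan map from $A$ to a corner of a quotient of $R$.
\item[(ii)] If $A$ and $R$ are regular and $V(R)\cong V(A^\sharp)$,
then there is a $V$-preserving Jordan map from $A$ to a corner of a
matrix ring over a quotient of $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $H=H(A)$, $B=\Mat_3(A)$, $M=V(B)$, $u=[1]$, $\mu(w)=[w]$, and an
adequate $\Omega$. The inclusion map represents $H$ in $B$. Let
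$A^\sharp$ be the resulting algebra $\xB^\sharp$. By
Lemma~\ref{L:Exist}, $\Idc A^\sharp\cong S^\sharp$ and
$V(A^\sharp)\cong M^\sharp$. We identify $M$ with $V(A)$ and $\nabla M$
with $\Idc A$, so that $\mu(ee_{11})=[e]$ for each nonzero idempotent
$e\in A$.

(i) Let $Q$ and $h$ be given by Proposition~\ref{P:Recover}(i). The
idempotent $E=h(e_{11})$ generates $Q$ as an ideal. So, putting
$C=EQE$, we get an isomorphism $\iota\colon\Idc A\to\Idc C$, and the
Jordan map $\chi\colon A\to C$ of Lemma~\ref{L:Idemp} satisfies
$\iota(AeA)=C\chi(e)C$ for every idempotent $e$. For $a\in A$, there
are idempotents $e_1,\dots,e_n$ with $AaA=\sum_lAe_lA$. As preimages of
ideals under $\chi$ are ideals,
$C\chi(a)C=\sum_lC\chi(e_l)C=\iota(AaA)$.

(ii) Apply Proposition~\ref{P:Recover}(ii) and Lemma~\ref{L:Idemp}.
Again $E$ generates $Q$ as an ideal, and the isomorphism
$V(EQE)\cong V(Q)\cong V(A)$ sends $[\chi(e)]$ to $[e]$.
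\end{proof}

\section{Finitely presented rings and the cardinal $\aleph_2$}
\label{S:Univ}

To recover a solution of finitely many equations, a finite hypergraph
is enough. Let $\Lambda=P/(\rho_1,\dots,\rho_m)$, where
$P=\ZZ\seq{t_1,\dots,t_n}$ is a free ring; we allow $\Lambda=0$.
Compute the $\rho_l$ from $0,1,t_1,\dots,t_n$ by finitely many sums,
products, and changes of sign. Let $\Sigma$ consist of all elements
that occur in this computation, including the initial ones, together
with their negatives. We denote by $H_\Lambda$ the finite hypergraph
obtained from $H(P,\Sigma)$ by adding the blocks
\[
\set{e_{11}+\rho_le_{12},\ e_{22},\ e_{33}},\qquad 1\leq l\leq m.
\]
It is computable from the presentation, and all its blocks have three
elements.

\begin{lemma}\label{L:HLambda}
A homomorphism from $\Lambda$ to a ring $C$ induces a representation of
$H_\Lambda$ in $\Mat_3(C)$ whose values are all equivalent to $e_{11}$.
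Conversely, if $h$ represents $H_\Lambda$ in $Q$ and $E=h(e_{11})\neq0$,
then $\Lambda$ has a homomorphism to a nonzero corner of $EQE$ or to
the opposite of such a corner.
\end{lemma}

\begin{proof}
For the first part, apply the composite map $P\to C$ to the entries of
each vertex. For the second part, let $\varphi$ and $\psi$ be given by
Lemma~\ref{L:Dye}. One of the idempotents $\varphi(1)$, $\psi(1)$ is
nonzero. Suppose that it is $\varphi(1)$. The homomorphism
$P\to\varphi(1)Q\varphi(1)$ that sends each $t_l$ to $\varphi(t_l)$
agrees with $\varphi$ on $\Sigma$, by induction along the computation.
The added blocks give $h(e_{11}+\rho_le_{12})=E$, so
$\varphi(\rho_l)=0$ by Lemma~\ref{L:Dye}(iv). The case of $\psi$ is
dual.
\end{proof}

Endow $H_\Lambda$ with the constant weight $1$ in $M=\ZZ^+$, with $u=3$,
and take $\Omega=\omega_2$. We write $M_\Lambda$ and $S_\Lambda$ for
the resulting $M^\sharp$ and $S^\sharp$; they depend on the
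presentation. Both have cardinality $\aleph_2$. The monoid $M_\Lambda$
is a directed union of finite powers of $\ZZ^+$, so it is the positive
cone of a dimension group with order-unit. The semilattice $S_\Lambda$
is a directed union of finite Boolean semilattices, so it is
distributive.

\begin{theorem}\label{T:Univ}
Let $\Lambda$ be a finitely presented ring and let $K$ be a field.
\begin{enumerate}
\item[(i)] $M_\Lambda\cong V(R)$ for some locally matricial $K$-algebra
$R$ if{f} $\Lambda$ has a homomorphism to $K$.
\item[(ii)] $M_\Lambda\cong V(R)$ for some regular $K$-algebra $R$ if{f}
$\Lambda$ has a homomorphism to a division algebra over $K$.
\item[(iii)] $S_\Lambda\cong\Idc R$ for some locally matricial
$K$-algebra $R$ if{f} $\Lambda$ has a homomorphism to $\Mat_n(K)$ for
some $n\geq1$.
\item[(iv)] $S_\Lambda\cong\Idc R$ for some regular $K$-algebra $R$
if{f} $K\otimes_\ZZ\Lambda\neq0$.
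\item[(v)] $S_\Lambda\cong\Idc R$ for some ring $R$ if{f} this holds
for some regular ring $R$, if{f} $\Lambda\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) and (ii). Suppose that $\Lambda$ maps to a division algebra $C$
over $K$. Apply Lemmas~\ref{L:HLambda} and~\ref{L:Exist}(ii) with
$B=\Mat_3(C)$. The algebra $\xB^\sharp$ is regular, it is locally
matricial if $C=K$, and $V(\xB^\sharp)\cong M_\Lambda$.

Conversely, let $R$ be a regular $K$-algebra with $V(R)\cong M_\Lambda$.
Proposition~\ref{P:Recover}(ii) gives a regular $K$-algebra $Q$ with
$V(Q)\cong\ZZ^+$, and a representation in $Q$ for which $[E]=1$. The
ring $C=EQE$ is regular, nonzero, and has no nontrivial idempotent, so
it is a division algebra. By Lemma~\ref{L:HLambda}, $\Lambda$ maps to
$C$ or to $C^{\mathrm{op}}$. If $R$ is locally matricial, then so is
$C$, and thus $C=K$.

(iii)--(v). If $\Lambda$ maps to a simple $K$-algebra $C$, then
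Lemmas~\ref{L:HLambda} and~\ref{L:Exist}(i), with $B=\Mat_3(C)$, give
$\Idc\xB^\sharp\cong S_\Lambda$. For (iii), take $C=\Mat_n(K)$. For
(iv), take for $C$ a simple quotient of the regular algebra of all
$K$-linear endomorphisms of $K\otimes\Lambda$. For (v), observe that
if $\Lambda\neq0$, then $K\otimes\Lambda\neq0$ when $K$ is the center
of a simple quotient of $\Lambda$.

Conversely, let $\Idc R\cong S_\Lambda$. By
Proposition~\ref{P:Recover}(i) and Lemma~\ref{L:HLambda}, $\Lambda$
maps to $C$ or to $C^{\mathrm{op}}$, for some nonzero corner $C$ of a
quotient of $R$. This settles (iv) and (v). If $R$ is locally
matricial, then so are $C$ and $C^{\mathrm{op}}$. The image of
$\Lambda$, being finitely generated, then lies in a finite product of
matrix algebras over $K$. This settles (iii).
\end{proof}

Every finitely generated commutative ring is finitely presented, so
(i) contains the statement about affine schemes made in the abstract.
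For example, $\Lambda=\ZZ[t]/(t^2+1)$ gives a dimension group that is
realized by a locally matricial algebra over $\CC$ but not over
$\mathbb{R}$. The ring $\Lambda=\FF_p$ gives a distributive algebraic
lattice that is the ideal lattice of a regular $K$-algebra exactly when
$K$ has characteristic $p$, while $\Lambda=\ZZ[1/p]$ excludes exactly
that characteristic. By the theorems of \cite{GoHa} and \cite{Wehr00}
quoted in Section~\ref{S:Intro}, the cardinal $\aleph_2$ cannot be
lowered in (i), (ii), or (v).

\begin{corollary}\label{C:Undec}
No algorithm decides, given the finite hypergraph $H_\Lambda$, whether
$S_\Lambda\cong\Idc R$ for some regular ring $R$. No algorithm decides
whether $M_\Lambda\cong V(R)$ for some regular ring $R$.
\end{corollary}

\begin{proof}
Let $G$ be a finitely presented group with unsolvable word problem.
For a word $g$, let $\Lambda$ be obtained from $\ZZ[G]$ by adjoining
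generators $s,t$ and the relation $s(g-1)t=1$. If $g=1$ in $G$, then
$\Lambda=0$. Otherwise $g-1$ acts with infinite rank on the direct sum
of countably many copies of $\QQ[G]$. Then $s$ and $t$ can be
interpreted as linear operators on that space, and so $\Lambda\neq0$.
Now apply Theorem~\ref{T:Univ}(v).

The proof of Theorem~\ref{T:Univ}(ii) shows that $M_\Lambda$ is
realized by a regular ring if{f} $\Lambda$ maps to a division ring.
This condition is undecidable, because the word problem for division
rings is unsolvable (A. Macintyre~\cite{Maci}) and an inequation
$f\neq0$ can be replaced by an equation $ft=1$.
\end{proof}

\section{Comparing the ranges of $\Idc$ and $V$ on classes of rings}
\label{S:Ranges}

Here is the principle announced in Section~\ref{S:Intro}. All classes
are closed under isomorphism.

\begin{corollary}\label{C:Principle}
Let $\cK$ be a class of nonzero $K$-algebras with the ideal property,
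containing $K$ and closed under matrix rings, nonempty finite products,
and directed unions. Let $\cL$ be a class of rings closed under
quotients, corners, and matrix rings. Then the following are
equivalent:
\begin{enumerate}
\item[(i)] For every $A\in\cK$ there is $R\in\cL$ with
$\Idc A\cong\Idc R$.
\item[(ii)] Every $A\in\cK$ has an ideal-preserving Jordan map to a
member of $\cL$.
\end{enumerate}
If both classes consist of regular rings, then the same equivalence
holds for $V$ and $V$-preserving maps.
\end{corollary}

\begin{proof}
Trivially, (ii) implies (i). For the converse, observe that
$A^\sharp\in\cK$ and apply Theorem~\ref{T:Main}.
\end{proof}

\begin{corollary}\label{C:Fields}
Let $K$ and $K'$ be fields. Every monoid $V(A)$, with $A$ locally
matricial over $K$, is realized by a locally matricial $K'$-algebra
if{f} $K$ embeds into $K'$.
\end{corollary}

\begin{proof}
If $K\subseteq K'$, then $V(A\otimes_KK')\cong V(A)$. Conversely,
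Corollary~\ref{C:Principle} gives a $V$-preserving Jordan map
$\varphi+\psi$ from $K$ to a locally matricial $K'$-algebra $Q$. Then
$Q$ is nonzero without nontrivial idempotents, so $Q=K'$, and one of
$\varphi$, $\psi$ is a field embedding.
\end{proof}

\begin{proposition}\label{P:UnitReg}
There is a unit-regular ring, whose $K_0$ is a dimension group, and
whose ideal lattice is not that of any locally matricial algebra over
any field.
\end{proposition}

\begin{proof}
Let $A$ be the division ring of fractions of the Weyl algebra over
$\QQ$, and let $a,b\in A$ satisfy $ab-ba=1$. Then $A^\sharp$ is a
directed union of semisimple Artinian rings, so it is unit-regular and
its $K_0$ is a dimension group. By Theorem~\ref{T:Main}, it suffices to
rule out a Jordan map $\chi=\varphi+\psi$ from $A$ to a nonzero locally
matricial algebra $Q$. As $n\chi(1/n)=1$ for all $n\geq1$, the base
field of $Q$ has characteristic zero. On the other hand,
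$1=[\varphi(a),\varphi(b)]+[\psi(b),\psi(a)]$. Taking traces in a
matricial subalgebra gives a contradiction.
\end{proof}

Our next obstruction is caused by the regularity axiom itself.

\begin{proposition}\label{P:NonReg}
There is a $\CC$-algebra with the ideal property whose ideal lattice is
not that of any regular ring.
\end{proposition}

\begin{proof}
For $n\geq1$, let $\zeta_n$ be a primitive $n$th root of unity, and let
$c_n$ be $1$ for odd $n$ and $2$ for even $n$. In $\Mat_n(\CC)$, put
$a_n=c_n\operatorname{diag}(1,\zeta_n,\dots,\zeta_n^{n-1})$ and let
$b_n$ be the cyclic permutation matrix such that
$a_nb_n=\zeta_nb_na_n$. Put $J=\bigoplus_n\Mat_n(\CC)$. A nonzero
polynomial vanishes at only finitely many $\zeta_n$. Hence the
sequences $\zeta$, $a$, $b$ define a homomorphism
\[
\CC(\zeta)\seq{a^{\pm1},b^{\pm1}}/(ab-\zeta ba)\longrightarrow
\Bigl(\prod\nolimits_n\Mat_n(\CC)\Bigr)\big/J.
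\]
Its domain is a quantum torus with a transcendental parameter, so it
is a simple ring (see \cite[Section~1.8]{McRo}). Let $A$ be the
preimage of its range in $\prod_n\Mat_n(\CC)$. For a finite or cofinite
set $Z$ of positive integers, $A$ contains the central idempotent $z_Z$
with support $Z$; we put $z_n=z_{\set{n}}$. An ideal of $A$ contained in
$J$ is generated by some of the $z_n$. Any other ideal contains $z_Z$
for a cofinite $Z$, because $A/J$ is simple. Thus $A$ has the ideal
property, and its finitely generated ideals are the $z_ZA$.

The algebra $A^\sharp$ has the ideal property as well. By
Theorem~\ref{T:Main}, it suffices to rule out an ideal-preserving Jordan
map $\chi=\varphi+\psi$ from $A$ to a regular ring $Q$. The idempotents
$\chi(z_Z)$ and $1-\chi(z_Z)$ generate ideals with zero intersection, so
they are central. Put $t=\chi(a-1)$. By regularity, the right
annihilator of $t$ is $gQ$ for an idempotent $g$. We have
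$QgQ=\chi(z_Z)Q$ for some finite or cofinite $Z$, and then $n\in Z$
if{f} $\chi(z_n)g\neq0$.

If $n$ is even, there is $v\in z_nA$ with $v(a-1)=(a-1)v=z_n$. Then
$\chi(v)t=\chi(z_n)$, so $\chi(z_n)g=0$. If $n$ is odd, there is a
nonzero $v\in z_nA$ with $v(a-1)=(a-1)v=0$. Then $t\chi(v)=0$, so
$0\neq\chi(v)\in\chi(z_n)gQ$. Hence $Z$ is the set of odd numbers, a
contradiction.
\end{proof}

A $\seq{\vee,0}$-homomorphism $\nu$ is \emph{weakly distributive} if
$\nu(b)\leq s\vee s'$ implies that $b=c\vee c'$ for some $c,c'$ with
$\nu(c)\leq s$ and $\nu(c')\leq s'$. E.\,T. Schmidt's classical
sufficient condition for being $\Conc$ of a lattice (see
\cite{Schm,Surv}) requires, in particular, that the semilattice be a
weakly distributive image of a generalized Boolean algebra.

\begin{proposition}\label{P:Schmidt}
The semilattice $S_\ZZ$ is $\Idc$ of a locally matricial algebra over
every field, but it is not a weakly distributive image of any
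generalized Boolean algebra.
\end{proposition}

\begin{proof}
The first assertion follows from Theorem~\ref{T:Univ}(iii). Suppose
that $\nu$ maps a generalized Boolean algebra weakly distributively
onto $S_\ZZ$, and pick $b$ with $\nu(b)=1$. Then $\nu$ is a splitting
norm on the Boolean ring $[0,b]$. Lemma~\ref{L:Key} gives a
representation of $H_\ZZ$ in a commutative ring with $E\neq0$, which
contradicts Lemma~\ref{L:Dye}.
\end{proof}

\section{Congruence lattices of complemented modular lattices}
\label{S:Latt}

For a regular ring $Q$, the principal right ideals form a complemented
modular lattice $\mathbf{L}(Q)$, and $\Conc\mathbf{L}(Q)\cong\Idc Q$,
see~\cite{Wehr99}. Not every complemented modular lattice has this
form, but by a theorem of B. J\'onsson~\cite{Jons}, \emph{every simple
complemented modular lattice of length at least four} (possibly
infinite) does. This is enough for our argument.

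In this section $H$ is finite, $\Omega=\omega_2$, and $\mu$ is the
constant weight $1$ in $M=\two$.

\begin{lemma}\label{L:CML}
Suppose that $H$ has a block with at least four elements. Then
$S^\sharp\cong\Conc L$ for some complemented modular lattice $L$ if{f}
$H$ has a representation with nonzero values in a simple regular ring.
\end{lemma}

\begin{proof}
Given such a representation in $B$, apply Lemma~\ref{L:Exist}(i) over
the center of $B$, and take $L=\mathbf{L}(\xB^\sharp)$.

Conversely, identify $\Conc L$ with $S^\sharp$, and let the $s^{x,d}$
be as in the proof of Lemma~\ref{L:Key}. For each one-element point
$x$, there is a finite chain from $0$ to $1$ in $L$ each of whose steps
is collapsed by some $s^{x,d}$. Take a sectional complement for each
step, and join those that belong to the same $d$. We obtain independent
elements $a_{x,d}$, with join $1$, such that
$\Theta(0,a_{x,d})\leq s^{x,d}$. Hence $\Theta(0,a_{x,d})_x=\set{d}$.
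Let $F(x)\supseteq x$ support these congruences.

Let $z=x\cup x'$, where $\dom x=\set{w}$, $\dom x'=\set{\beta}$, and
$w\in\beta$. For $v\in\beta$, consider the congruence whose compact
subcongruences are the $s$ with $v\notin s_z$. Modulo this congruence,
$a_{x',v}$ is $1$ and all other $a_{x',v'}$ are $0$. Similarly, the
pair $\seq{a_{x,1},a_{x,0}}$ is $\seq{1,0}$ if $v=w$, and $\seq{0,1}$
otherwise. It follows that the congruences
\[
\Theta(a_{x,1},a_{x',w})\quad\text{and}\quad
\Theta\Bigl(a_{x,0},\bigvee\nolimits_{v\neq w}a_{x',v}\Bigr)
\]
have the value $\varnothing$ at $z$. Let $F(z)\supseteq z$ support them.

Choose $y$ as in Definition~\ref{D:Adeq}, and let $L_y$ be the quotient
of $L$ by the join of all $s$ with $s_y=0$. It is simple, by
Lemma~\ref{L:Eval}. The elements $a_{y|\beta,w}$ have nonzero images in
$L_y$, so $L_y$ has length at least four. By J\'onsson's Theorem,
$L_y\cong\mathbf{L}(Q)$ for a simple regular ring $Q$. For each block
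$\beta$, the images of the $a_{y|\beta,w}$ form a direct decomposition
of $Q_Q$, so they determine nonzero orthogonal idempotents with sum
$1$. The idempotent indexed by $w$ has image $a_{y|w,1}$ and kernel
$a_{y|w,0}$ in $L_y$. Hence it does not depend on $\beta$.
\end{proof}

\begin{corollary}\label{C:CML}
No algorithm decides, given a finite hypergraph $H$, whether $S^\sharp$
is $\Conc$ of a complemented modular lattice.
\end{corollary}

\begin{proof}
Add to $H_\Lambda$ one block consisting of four new vertices. If
$\Lambda\neq0$, then $\Lambda$ maps to a simple regular ring $C$, and
the new hypergraph has a representation with nonzero values in
$\Mat_3(\Mat_4(C))$. If $\Lambda=0$, then there is no representation
with nonzero values, by Lemma~\ref{L:HLambda}. We conclude by
Lemma~\ref{L:CML} and the proof of Corollary~\ref{C:Undec}.
\end{proof}

Unlike the uniform refinement properties of \cite{Wehr99,RTW}, our
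obstruction is not a consequence of congruence-permutability.

\begin{proposition}\label{P:RelCompl}
There is a semilattice of cardinality $\aleph_2$ which is $\Conc$ of a
relatively complemented lattice and $\Conc$ of a group, but which is
neither $\Idc$ of a ring nor $\Conc$ of a complemented modular lattice.
\end{proposition}

\begin{proof}
Let $H$ be the disjoint union of the hypergraphs $H_p=H(\Mat_2(\FF_p))$,
for $p\in\set{2,3}$. If $H_p$ is represented with nonzero values in a
simple ring, then $pE=0$ by Lemma~\ref{L:Idemp}, so that ring has
characteristic $p$. Hence $H$ has no such representation, and the
negative assertions about $S^\sharp$ follow from
Proposition~\ref{P:Recover}(i) and Lemma~\ref{L:CML}.

For the positive assertions it suffices, by \eqref{Eq:Commute}, to lift
the diagram $\nabla\xM$. Let $T$ be a finite nonabelian simple group,
let $U_p$ be a free $\FF_p[T]$-module of countably infinite rank, and
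put $X_p=\FF_p^6\otimes U_p$. Each subgroup of $T$ is the stabilizer of
infinitely many elements of the countable set $X_p$. So $X_2$ and $X_3$
are isomorphic $T$-sets, and we identify both with a single set $X$. A
nonempty small set $\sigma$ belongs to one of the $H_p$, and the
idempotents $h_\sigma(d)\in\Mat_6(\FF_p)$ decompose $X_p$ as a direct
sum of infinite $T$-submodules $X_{\sigma,d}$, for $d\in D_\sigma$.

Send a subset $Z$ of $D_\sigma$ to the partition of $X$ into the cosets
of $\bigoplus_{d\in Z}X_{\sigma,d}$. This gives compatible
$0,1$-embeddings of the Boolean lattices $\two^{D_\sigma}$ into the
partition lattice of $X$, which is simple and relatively complemented
(O. Ore~\cite{Ore}). Placing that lattice at all large sets and $\two$
at the empty set, we obtain a lifting of $\nabla\xM$ whose condensate
is relatively complemented.

Similarly, $T^{D_\sigma}$ acts on $X$ summand by summand, and each of
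its nontrivial elements moves infinitely many points. This gives
compatible embeddings of the groups $T^{D_\sigma}$ into the quotient of
the symmetric group of $X$ by the subgroup of finitary permutations,
which is simple by the Schreier--Ulam Theorem. As $\Conc$ preserves
finite products of nonabelian simple groups, \eqref{Eq:Commute} applies
again.
\end{proof}

\section{Concluding remarks}\label{S:Pbs}

Theorem~\ref{T:Univ} shows that a description of all monoids $V(R)$, or
of all ideal lattices, of regular rings would have to account for the
solvability of arbitrary polynomial equations. It gives no information
on the countable realization problem, since our adequate sets are
necessarily uncountable.

Corollary~\ref{C:Principle} turns comparisons of ranges into extension
problems for individual rings. We mention two that we have not settled.

\begin{problem}
Does the class of all ideal lattices of regular $K$-algebras depend
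only on the characteristic of the field $K$?
\end{problem}

\begin{problem}
Does every exchange algebra with the ideal property have an
ideal-preserving Jordan map to a regular ring?
\end{problem}

The proofs of Propositions~\ref{P:UnitReg} and~\ref{P:NonReg} use
infinite hypergraphs, and so they produce rather large rings. The
second one compares infinitely many simple quotients at once.

\begin{problem}
Is there an example for Proposition~\ref{P:NonReg} with only $\aleph_2$
finitely generated ideals?
\end{problem}

\end{document}
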